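\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Heun operators of arbitrary order and their grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Difference operators of order $2r$ that raise the degree of polynomials by at most $s$ are determined on all finite Askey--Wilson grids. The operators that are banded in both eigenbases of a Leonard pair are determined as well. The four characterizations of the Heun operator of Hahn type are thereby extended to all $r$ and $s$. Conversely, a nondegenerate second order operator of this kind on an arbitrary grid of $N+1$ points is shown to force the grid to be of Askey--Wilson type when $N\ge 3s+7$. This bound is optimal, and an explicit bound is given in every order. Without nondegeneracy, the grids that carry an indecomposable operator are found to be the polynomial preimages of Askey--Wilson grids, with boundedly many points deleted.
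\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to extend to difference operators of every order the characterization of the Heun operator of Hahn type due to Vinet and Zhedanov \cite{VZ}. The operators of order $2r$ that raise the degree by at most $s$ will be described on every finite Askey--Wilson grid, for the whole range of $r$ and $s$. The second aim is to dispense with a prescribed grid. It will be shown that the mere existence of such an operator determines the form of the grid, and the grids that occur will be classified.

In \cite{VZ}, the second order operators on the uniform grid that raise the degree by one were identified with the algebraic Heun operators \cite{GVZ} of the Hahn polynomials. The same identification was then made on the $q$-linear grid \cite{BVZ}, on the Askey--Wilson grid \cite{BTVZ}, and in the Racah and Bannai--Ito cases \cite{BCTVZ}. Versions for rational functions are studied in \cite{TVZ1,TVZ2}. In these works the grid is given and the operator has three terms. On the algebraic side, Nomura and Terwilliger \cite{NT} proved that the operators tridiagonal in both eigenbases of a Leonard pair are the bilinear ones. This is the case $r=s=1$ of Theorem \ref{T1} below. For bispectral differential operators, the analogous spaces of bounded order and co-order were studied by Casper and Yakimov \cite{CY}.

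The grid is known to be of Askey--Wilson type if it carries a nondegenerate second order operator that \emph{preserves} the degree and has \emph{simple spectrum}. This is part of Leonard's theorem for finite grids \cite{Leo,Ter} and of the generalized Bochner theorem for infinite ones \cite{VZB}. Theorem \ref{T3} reaches the same conclusion for any order and any amount of degree raising, with no spectral assumption, provided the grid is long enough. For the Heun operator itself, eleven points suffice and ten do not. Theorem \ref{T4} also removes the nondegeneracy assumption, and new grids then appear.

The use of a plane curve through the pairs of consecutive grid points goes back to Magnus \cite{Mag} and is central in \cite{VZB}. We combine it with a Cayley--Bacharach theorem of Lopez and Pirola \cite{LP}, with the generic graph of a correspondence as used by Krishnamoorthy \cite{Kri}, and with Trofimov's theorem on graphs of polynomial growth \cite{Tro}.

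The paper is organized as follows. Section 2 recalls the Heun operator of Hahn type and fixes the terminology. Section 3 turns degree raising into an interpolation problem in the plane. The Heun operators of arbitrary order are characterized in Section 4. The grids are determined in Section 5 for nondegenerate operators and in Section 6 for indecomposable ones. Section 7 contains concluding remarks.

\section{Basic properties of difference Heun operators}

On the grid $x=0,1,\dots,N$, let $X$ be the multiplication by $x$, let $T^\pm f(x)=f(x\pm1)$, and let
\[
Y=(x-N)(x+\alpha+1)(T^+-\mathcal I)+x(x-\beta-N-1)(T^--\mathcal I)
\]
be the Hahn operator. Among second order operators, the Heun operator is singled out in \cite{VZ} in four ways: it raises the degree by one; it is tridiagonal in the Pochhammer basis; it is tridiagonal in a basis of Hahn polynomials; it has the form
\begin{equation}\label{bil}
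W=\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_0\mathcal I .
\end{equation}
Here $\alpha,\beta$ depend on $W$, and the equivalence is to be understood for generic $W$. For instance, $xT^-$ raises the degree by one but is not of the form \eqref{bil} when $N\ge3$. Indeed, if the coefficient of $T^+$ in \eqref{bil} vanishes, that of $T^-$ is a constant multiple of $x(x-\beta-N-1)$. The statements below have no genericity assumption.

A \emph{grid} is any sequence of distinct complex numbers $x_0,x_1,\dots,x_N$. We assume $N\ge3$, and $N$ is finite except in Section 6. Functions on a finite grid are identified with polynomials of degree at most $N$. An operator acts by
\[
(Wf)(x_i)=\sum_jW_{ij}f(x_j),
\]
and $X$ is the multiplication by $x$. We say that $W$ has \emph{order at most $2r$} if $W_{ij}=0$ for $|i-j|>r$. The \emph{Heun space} $\cH_{r,s}$ consists of the operators of order at most $2r$ that raise the degree by at most $s$, that is, $\deg Wf\le\deg f+s$ for all $f$. An element of $\cH_{r,s}$ is \emph{nondegenerate} if $W_{ij}\ne0$ whenever $0<|i-j|\le r$. We write $t_+=\max(t,0)$.

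An \emph{Askey--Wilson sequence} is a solution $(v_n)_{n\in\Z}$ of
\begin{equation}\label{AW}
v_{n+1}+v_{n-1}=\xi v_n+\eta
\end{equation}
with constant $\xi,\eta$. An \emph{Askey--Wilson grid} is a grid made of consecutive terms of such a sequence. This covers the uniform, quadratic, $q$-linear and $q$-quadratic grids, and the Bannai--Ito grids, for which $\xi=-2$. If $\zeta$ is chosen so that
\begin{equation}\label{Phi}
\Phi(x,y)=x^2-\xi xy+y^2-\eta(x+y)-\zeta
\end{equation}
vanishes at $(v_0,v_1)$, then $\Phi(v_n,y)=(y-v_{n-1})(y-v_{n+1})$ for all $n$.

We call $Y$ \emph{classical} if it is a nondegenerate element of $\cH_{1,0}$ with simple spectrum. Its eigenvectors are then polynomials $P_n$ of degrees $n=0,\dots,N$. They are orthogonal for the weight that symmetrizes $Y$, so $X$ is irreducible tridiagonal in the basis $P_n$. Thus $(X,Y)$ is a Leonard pair. Every complex Leonard pair arises in this way, once the eigenbasis of $X$ is scaled so that $P_0=1$.

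By Terwilliger's classification \cite[Theorem 1.9]{Ter}, a grid carries a classical operator if and only if it is an Askey--Wilson grid. (For existence, take both eigenvalue sequences in that theorem equal to $(x_i)$, and the remaining free parameter generic.) On such a grid the classical operators therefore form a nonempty Zariski open, hence dense, subset of $\cH_{1,0}$.

\section{Degree raising and interpolation in the plane}

Put $w_i=\prod_{j\ne i}(x_i-x_j)^{-1}$. The degree of a polynomial in two variables is its total degree. The first lemma holds on any finite grid.

\begin{lem}\label{Ldual}
Let $s\ge-1$. The numbers $W_{ij}$, $i\ne j$, are the off-diagonal entries of an operator that raises the degree by at most $s$ if and only if the masses $\mu_{ij}=w_i(x_j-x_i)W_{ij}$ satisfy
\begin{equation}\label{mass}
\sum_{i\ne j}\mu_{ij}f(x_i,x_j)=0\qquad\text{whenever }\deg f\le N-s-2 .
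\end{equation}
\end{lem}

\begin{proof}
If $\deg h\le N$, then $\sum_iw_ih(x_i)$ is the coefficient of $x^N$ in $h$, by Lagrange's formula. Hence a function $g$ has degree at most $n$ if and only if $\sum_iw_ix_i^ag(x_i)=0$ for $0\le a<N-n$. Taking $g=Wx^b$, we see that $W$ raises the degree by at most $s$ if and only if
\begin{equation}\label{mass2}
\sum_{i,j}w_iW_{ij}h(x_i,x_j)=0\qquad\text{whenever }\deg h\le N-s-1 .
\end{equation}
The choice $h=(y-x)f$ gives \eqref{mass}. Conversely, under \eqref{mass} the off-diagonal part of the sum in \eqref{mass2} is a linear functional of $h(x,x)$. This polynomial has degree at most $N$, so the functional is a combination of the values $h(x_i,x_i)$. It can therefore be cancelled by a choice of the $W_{ii}$.
\end{proof}

In the rest of this section the grid is an Askey--Wilson grid. For $1\le j\le N$ put $m_j=N+1-j$ and
\[
Z_j=\{(x_i,x_{i+1}):0\le i\le N-j\}\cup\{(x_i,x_{i-1}):j\le i\le N\}.
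\]
This set consists of $m_j$ \emph{forward} and $m_j$ \emph{backward} points, all on the conic $\Phi=0$. The \emph{symbol} $\sigma_j(W)$ of an operator of order at most $2j$ is the function on $Z_j$ whose value at $(x_i,x_{i\pm1})$ is $W_{i,i\pm j}$. It is zero exactly when $W$ has order at most $2j-2$.

The invertible affine map $\theta(x,y)=(y,\xi y+\eta-x)$ sends $(x_i,x_{i\pm1})$ to $(x_{i\pm1},x_{i\pm2})$. For second order operators we thus have
\begin{equation}\label{symb}
\sigma_1(X^aWX^b)=x^ay^b\,\sigma_1(W),\qquad
\sigma_j(W_1\cdots W_j)=\prod_{k=1}^j\sigma_1(W_k)\circ\theta^{k-1}.
\end{equation}

We split $Z_1$ into two classes $Z^+$ and $Z^-$. If $\xi\ne-2$, these are the forward and the backward points. If $\xi=-2$, then $x_i+x_{i+1}$ takes one value $c_+$ for even $i$ and a different value $c_-$ for odd $i$. The conic is then the pair of lines $x+y=c_\pm$, and $Z^\pm$ are the parts of $Z_1$ on these lines. In both cases each class contains at least $m_j-1$ points of $Z_j$.

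\begin{lem}\label{Lint}
{\rm(a)} If $E\subset Z_1$ has at most $d$ points in each class, there is a polynomial of degree at most $d$ whose zero set in $Z_1$ is exactly $E$.

{\rm(b)} The restrictions to $Z_j$ of the polynomials of degree at most $d$ form a space of dimension $\min(2d+1,2m_j)$.
\end{lem}

\begin{proof}
No line contained in the conic meets both classes. This is clear for $\xi=-2$. Let $\xi\ne-2$ and let $\Phi$ be reducible. Its components are the graphs of two invertible affine maps $\phi,\psi$ with slopes different from $-1$, and $\{\phi^{-1},\psi^{-1}\}=\{\phi,\psi\}$ by symmetry. If both maps were involutions, both would be the identity, which is impossible. So $\psi=\phi^{-1}$. Since $x_{i+1}\ne x_{i-1}$, we may assume that $x_{i+1}=\phi(x_i)$ for all $i$. A backward point on the graph of $\phi$, or a forward point on that of $\psi$, would make $\phi$ exchange two points. Its slope would then be $-1$.

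The line through a point of $Z^+$ and a point of $Z^-$ therefore contains no other point of $Z_1$. To get (a), pair off points of $E$ from opposite classes as long as possible, and pass a generic line through each remaining point.

Modulo $\Phi$, the polynomials of degree at most $d$ are spanned by $x^a$ ($a\le d$) and $x^ay$ ($a<d$). This gives the upper bound in (b). For the lower bound, choose a chain of subsets of $Z_j$ of cardinalities $0,1,\dots,\min(2d,2m_j-1)$, each with at most $d$ points in either class, and apply (a). Nonzero functions with strictly increasing zero sets are linearly independent.
\end{proof}

The next lemma shows that lower bounds on symbols are all that is needed.

\begin{lem}\label{Lcount}
Let $0\le s\le N$, $t=N-s$, $\varepsilon\in\{0,1\}$ and
\[
d_j=\min\bigl(2(s+\varepsilon j)+1,\,2m_j\bigr).
\]
Let $\cM$ be a space of operators of codimension $t(t+1)/(1+\varepsilon)$ that contains $\mathcal I,X,\dots,X^s$. Let $\cM_j$ be its subspace of operators of order at most $2j$. Suppose that for each $j=1,\dots,N$ the symbols $\sigma_j$ of a family $\cF_j\subset\cM_j$ span a space of dimension at least $d_j$. Then, for $0\le r\le N$, the space $\cM_r$ is spanned by $\mathcal I,X,\dots,X^s$ and $\cF_1,\dots,\cF_r$, and
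\[
\dim\cM_r=s+1+d_1+\dots+d_r .
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{count}
\dim\cM=\dim\cM_0+\sum_{j=1}^N\dim\sigma_j(\cM_j)\ \ge\ s+1+\sum_{j=1}^Nd_j .
\end{equation}
Since $(N+1)^2=N+1+\sum_j2m_j$, the right-hand side falls short of $(N+1)^2$ by
\[
t+\sum_{j\ge1}\bigl(2t+1-2(1+\varepsilon)j\bigr)_+ .
\]
For $\varepsilon=0$ this is $t+t^2$. For $\varepsilon=1$ the $j$-th term of the sum is $(t-2j+1)_++(t-2j)_+$, and the total is $t(t+1)/2$. So equality holds in \eqref{count}, and hence in each of its terms. The claim follows by induction on $r$.
\end{proof}

\section{The algebraic Heun operators of arbitrary order}

Let the grid be an Askey--Wilson grid and let $0\le r,s\le N$. For a classical operator $Y$ with eigenpolynomials $P_n$, let $\cB_{r,s}(Y)$ be the space of operators of order at most $2r$ such that
\begin{equation}\label{band}
WP_n\in\operatorname{span}\{P_k:|k-n|\le s\},\qquad 0\le n\le N .
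\end{equation}
These are the operators that are banded in both eigenbases of the Leonard pair $(X,Y)$. The space contains every word with at most $s$ letters $X$ and at most $r$ letters $Y$.

\begin{thm}\label{T1}
The space $\cB_{r,s}(Y)$ is spanned by
\begin{equation}\label{words}
X^aY^j\quad(0\le a\le s,\ 0\le j\le r),\qquad X^aYXY^{j-1}\quad(0\le a<s,\ 1\le j\le r),
\end{equation}
and
\[
\dim\cB_{r,s}(Y)=2rs+r+s+1-(r+s-N)_+^2 .
\]
In particular, the words \eqref{words} form a basis if and only if $r+s\le N$.
\end{thm}

\begin{proof}
Apply Lemma \ref{Lcount} with $\varepsilon=0$ to the space $\cM$ of all operators satisfying \eqref{band}, which has codimension $t(t+1)$. Let $\cF_j$ consist of the words of the form \eqref{words} with $j$ letters $Y$. By \eqref{symb} and reduction modulo $\Phi$, their symbols span the functions $f\sigma_j(Y^j)$ with $\deg f\le s$. Since $\sigma_j(Y^j)$ has no zeros, Lemma \ref{Lint}(b) gives the dimension $d_j$. Finally,
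\[
\sum_{j=1}^r(2s+1-d_j)=\sum_{j=1}^r\bigl(2(s+j-N)-1\bigr)_+=(r+s-N)_+^2 .\qedhere
\]
\end{proof}

We now turn to the degree raising property.

\begin{thm}\label{T2}
On every Askey--Wilson grid,
\[
\dim\cH_{r,s}=(2r+1)s+(r+1)^2-\frac{e(e+1)}2,\qquad e=(2r+s-N)_+ .
\]
This space is spanned by the products of at most $s$ factors $X$ and at most $r$ classical operators, not necessarily equal. If $\xi\ne-2$, then moreover
\begin{equation}\label{sumB}
\cH_{r,s}=\sum_{Y\ \mathrm{classical}}\cB_{r,s}(Y).
\end{equation}
\end{thm}

\begin{proof}
We apply Lemma \ref{Lcount} with $\varepsilon=1$ to the space $\cM$ of all operators that raise the degree by at most $s$. Its codimension is $t(t+1)/2$. The dimension formula will follow, because
\[
2(s+j)+1-d_j=(s+2j-N)_++(s+2j-N-1)_+ .
\]
It remains to construct the families $\cF_j$. Arbitrary elements of $\cH_{1,0}$ may be used in place of classical operators, since by density this does not change the spans in question. Fix $j$ and write $m=m_j$.

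Suppose first that $\xi\ne-2$ or that $N$ is even, so that $|Z^+|=|Z^-|=N$. By Lemma \ref{Lint}(b), there are masses $\mu$ on $Z_1$, not all zero, that annihilate the polynomials of degree at most $N-1$. By Lemma \ref{Lint}(a), such a polynomial can be chosen to be nonzero at exactly one prescribed point of each class. Hence none of the masses vanishes, and Lemma \ref{Ldual} provides a nondegenerate lowering operator $L\in\cH_{1,-1}$. For $\ell=ax+by+c$ put
\[
Y_\ell=aXL+bLX+cL\in\cH_{1,0},\qquad\text{so that}\qquad\sigma_1(Y_\ell)=\ell\,\sigma_1(L).
\]

\emph{The case $\xi\ne-2$.} Let $\cF_j$ consist of the words of the form \eqref{words} with $j$ letters $Y=Y_\ell$, for all $\ell$. After division by $\sigma_j(L^j)$, the span of their symbols contains the functions
\begin{equation}\label{fl}
f\cdot\prod_{k=0}^{j-1}\ell\circ\theta^k,\qquad\deg f\le s .
\end{equation}
Number the forward points starting from $(x_0,x_1)$ and the backward points starting from $(x_N,x_{N-1})$. Then $\theta$ sends each point to the next one, and $Z_j$ consists of the first $m$ points of each list.

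Given $0\le a,b\le\min(j,m)$, Lemma \ref{Lint}(a) gives an $\ell$ that vanishes on $Z_1$ exactly at the $a$-th forward and the $b$-th backward point. (The value $0$ means that there is no zero in that list.) The product in \eqref{fl} then vanishes on $Z_j$ exactly at the first $a$ forward and the first $b$ backward points. Choosing $f$ by the same lemma, we obtain these zero sets for all $a,b\le\min(s+j,m)$. A maximal chain of them yields $d_j$ independent functions. In view of Theorem \ref{T1}, this also proves \eqref{sumB}.

\emph{The case $\xi=-2$, $N$ even.} Take the products $X^aY_{\ell_1}X^bY_{\ell_2}\cdots Y_{\ell_j}$ with $a+b\le s$. As $\theta$ is invertible, their symbols span the functions $f\sigma_j(L^j)$ with $\deg f\le s+j$. Lemma \ref{Lint}(b) gives the dimension $d_j$.

\emph{The case $\xi=-2$, $N$ odd.} The first coordinate runs once through $x_0,\dots,x_N$ on $Z^+$, and once through $x_1,\dots,x_{N-1}$ on $Z^-$. For $g(x)=g_2x^2+g_1x+g_0$, give the point with first coordinate $x_i$ the mass
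\[
w_ig(x_i)\ \text{ on }Z^+,\qquad-g_2w_i(x_i-x_0)(x_i-x_N)\ \text{ on }Z^- .
\]
If $\deg f\le N-2$, the coefficient of $x^{N-2}$ in $f(x,c-x)$ does not depend on $c$. So \eqref{mass} holds with $s=0$, and we obtain an operator $Y_g\in\cH_{1,0}$. Up to a fixed factor without zeros, its symbol is $g(x)$ on $Z^+$ and $g_2$ on $Z^-$.

Take the products $f(X)Y_{g^{(1)}}\cdots Y_{g^{(j)}}$ with $\deg f\le s$. The map $\theta$ exchanges the two lines. So, up to a fixed factor without zeros, the symbol of such a product is a polynomial $A^\pm(x)$ on $Z_j\cap Z^\pm$. Here $A^+$ is the product of $f$, of the $g^{(k)}$ with $k$ odd taken at nonconstant affine functions of $x$, and of the $g_2^{(k)}$ with $k$ even. For $A^-$ the two parities are exchanged.

Let $\delta\in\{0,1\}$ be the parity of $j$, so that $|Z_j\cap Z^\pm|=m\pm\delta$. The $A^-$ span all polynomials of degree at most $s+j-\delta$. When $g_2^{(1)}=0$ we have $A^-=0$, while the $A^+$ span all polynomials of degree less than $s+j+\delta$. The dimension of the span of the symbols is therefore at least
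\[
\min(s+j-\delta+1,m-\delta)+\min(s+j+\delta,m+\delta)=d_j .\qedhere
\]
\end{proof}

The role of the Pochhammer basis is played by $\varphi_n(x)=(x-x_0)\cdots(x-x_{n-1})$. The polynomials $\varphi_n,\dots,\varphi_N$ span the functions that vanish at $x_0,\dots,x_{n-1}$. Hence an operator of order at most $2r$ sends $\varphi_n$ into the span of the $\varphi_k$ with $k\ge n-r$. Together with Theorems \ref{T1} and \ref{T2}, this gives the four characterizations in every order.

\begin{cor}\label{C1}
On an Askey--Wilson grid with $\xi\ne-2$, and in particular on the uniform grid, the following properties of an operator $W$ of order at most $2r$ are equivalent:

{\bf(i)} $W$ raises the degree by at most $s$.

{\bf(ii)} $W\varphi_n\in\operatorname{span}\{\varphi_k:n-r\le k\le n+s\}$ for all $n$.

{\bf(iii)} $W$ is a sum of operators of order at most $2r$, each of which is $(2s+1)$-diagonal in the eigenbasis of a classical operator.

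{\bf(iv)} $W$ is a linear combination of words \eqref{words} formed with classical operators $Y$.
\end{cor}

The sum in (iii) cannot be avoided. If $2r+s\le N$, then $\cB_{r,s}(Y)$ has codimension $r(r+1)$ in $\cH_{r,s}$. Up to affine transformations, $Y$ depends on two parameters, since $\dim\cH_{1,0}=4$. For $r=1$ these two numbers agree, in accordance with \cite{VZ}. For $r\ge2$, a generic element of $\cH_{r,s}$ lies in no single $\cB_{r,s}(Y)$.

The condition $\xi\ne-2$ is also needed. Let $\xi=-2$ and $N\ge4$. The operators $Y_\ell$ or $Y_g$, according to the parity of $N$, span $\cH_{1,0}$ modulo $\mathcal I$. So the restrictions of $\sigma_1(Y)$ to $Z^+$ and $Z^-$ range over spaces of dimensions $2$ and $2$, or $3$ and $1$. The symbol $\sigma_2(Y^2)$ is bilinear in these two restrictions, so such symbols span at most four dimensions. Since $\dim\sigma_2(\cH_{2,0})=5$, the identity \eqref{sumB} fails for $(r,s)=(2,0)$.

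\section{The grids of nondegenerate Heun operators}

We now make no assumption on the grid.

\begin{thm}\label{T3}
Let $r\ge1$, $s\ge0$ and
\begin{equation}\label{bound}
N>(2r+1)s+3r(r+1).
\end{equation}
Then $\cH_{r,s}$ contains a nondegenerate operator if and only if the grid is an Askey--Wilson grid. For $r=1$ the bound, which reads $N\ge3s+7$, is optimal: the statement fails whenever $4\le N\le3s+6$.
\end{thm}

We use the following result of Lopez and Pirola \cite[Lemma 2.5]{LP}; see also \cite[Section 1]{Pic}. \emph{Let $Z$ be a finite subset of the complex projective plane such that every curve of degree $d$ through all but one of its points contains $Z$. If $h\ge2$ and $|Z|<h(d-h+3)$, then $Z$ lies on a curve of degree $h-1$.}

\begin{proof}
On an Askey--Wilson grid, $(Y+c\mathcal I)^r$ is a nondegenerate element of $\cH_{r,s}$ for $Y$ classical and $c$ generic.

Conversely, let $W\in\cH_{r,s}$ be nondegenerate. The set
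\[
Z=\{(x_i,x_j):0<|i-j|\le r\}
\]
has $2rN-r(r-1)$ points. By Lemma \ref{Ldual} it carries nonzero masses that annihilate the polynomials of degree at most $d=N-s-2$. So every curve of degree $d$ through all but one of its points contains it. For $h=2r+1$, the inequality $|Z|<h(d-h+3)$ is exactly \eqref{bound}. Hence a polynomial $F\ne0$ of degree at most $2r$ vanishes on $Z$.

For $r\le i\le N-r$, the polynomial $F(x_i,y)$ has the $2r$ roots $x_j$, $0<|j-i|\le r$. There are more than $2r$ such indices $i$. The coefficient of $y^{2r}$ in $F$ is thus a nonzero constant, for otherwise $F$ would vanish identically. By Newton's identities there are polynomials $\pi_k$ of degree at most $k$ such that
\[
\sum_{|j-i|\le r}x_j^k=\pi_k(x_i),\qquad r\le i\le N-r .
\]
For $r\le i<N-r$ write $x=x_i$, $y=x_{i+1}$, $u=x_{i+r+1}$ and $v=x_{i-r}$. Subtraction gives $u^k-v^k=\pi_k(y)-\pi_k(x)$. For $k=1$ this reads
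\begin{equation}\label{uv}
u-v=\lambda(y-x),
\end{equation}
with a constant $\lambda\ne0$. Dividing the relations for $k=2,3$ by \eqref{uv}, we find constants $a,b,e_0,e_1,e_2$ such that
\[
u+v=a(x+y)+b,\qquad u^2+uv+v^2=e_2(x^2+xy+y^2)+e_1(x+y)+e_0 .
\]
Since $4(u^2+uv+v^2)=3(u+v)^2+(u-v)^2$, these points $(x_i,x_{i+1})$ are zeros of the symmetric polynomial
\[
Q=3\bigl(a(x+y)+b\bigr)^2+\lambda^2(x-y)^2-4\bigl(e_2(x^2+xy+y^2)+e_1(x+y)+e_0\bigr).
\]

Suppose that $Q$ is identically zero. The coefficients of $x^2$ and $xy$ then give $a=\pm\lambda$. If $a=\lambda$, then $u=\lambda y+b/2$ and $v=\lambda x+b/2$, so $x_{i+r}=x_{i-r}$ for $r<i<N-r$. If $a=-\lambda$, then $u=-\lambda x+b/2$ and $v=-\lambda y+b/2$, so $x_{i+r+1}=x_{i-r-1}$. Both are impossible, and hence $Q\ne0$.

For $r<i<N-r$, the polynomial $Q(x_i,y)$ has the roots $x_{i\pm1}$. There are at least three such indices, so the coefficient of $y^2$ in $Q$ is nonzero. The sum of the roots gives $x_{i+1}+x_{i-1}=\xi x_i+\eta$. Thus $x_i=v_i$ for $r\le i\le N-r$, where $(v_n)$ is an Askey--Wilson sequence.

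It remains to reach the ends of the grid. The differences $\delta_n=v_{n+1}-v_n$ satisfy $\delta_{n+1}+\delta_{n-1}=\xi\delta_n$. By induction on $k$, $\delta_{n+k}+\delta_{n-k}$ is a multiple of $\delta_n$ with a factor independent of $n$. So $(v_n)$ satisfies a relation \eqref{uv} for all indices, with some constant $\lambda'$. Since $N\ge4r+1$, the index $i=2r$ shows that $\lambda'=\lambda$. Relation \eqref{uv} now gives $x_i=v_i$ for all $0\le i\le N$.

For optimality, let $4\le N\le3s+6$ and take
\[
x_i=\frac1{(i+1)(i+2)} .
\]
The ratio $(x_{i-1}-x_{i+2})/(x_i-x_{i+1})$ equals $27/5$ for $i=1$ and $4$ for $i=2$. On an Askey--Wilson grid it is the constant $\xi+1$, so this grid is not one. By Lemma \ref{Ldual}, it suffices to find nonzero masses at the points $(x_i,x_{i\pm1})$ that annihilate the polynomials of degree at most $d=N-s-2$. We may assume $d\ge0$. The points in question are
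\[
\gamma(t)=\Bigl(\frac1{t(t-1)},\frac1{t(t+1)}\Bigr),\qquad t=\pm2,\dots,\pm(N+1).
\]
Put
\[
\rho(t)=\frac{t^{2s+4}(t^2-1)^d}{\prod_{k=2}^{N+1}(t^2-k^2)} .
\]
Let $\deg f\le d$. Since $d\le2s+4$, the function $\rho(t)f(\gamma(t))$ is regular at $t=0,\pm1$. At infinity it equals $f(0,0)+O(t^{-2})$, so its residues add up to zero. The residues of $\rho$ are therefore the required masses.
\end{proof}

Under \eqref{bound}, Theorems \ref{T2} and \ref{T3} together describe all nondegenerate Heun operators on all finite grids.

\section{Indecomposable Heun operators and polynomial preimages}

We now allow zeros inside the band, and we allow $N=\infty$. On an infinite grid, the definition of $\cH_{r,s}$ requires that $Wx^n$ be the restriction of a polynomial of degree at most $n+s$. Let $S$ be the set of grid points. The \emph{graph} of $W$ joins $x_i\ne x_j$ when $W_{ij}\ne0$ or $W_{ji}\ne0$. We call $W$ \emph{indecomposable} if this graph is connected. Otherwise $W$ is a direct sum of operators on smaller grids.

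\begin{thm}\label{T4}
For $r\ge1$ and $s\ge0$ there is a constant $c=c(r,s)$ with the following property. If $c\le N\le\infty$ and $\cH_{r,s}$ contains an indecomposable operator, then $S$ is obtained by deleting at most $c$ points from a set
\begin{equation}\label{pre}
p^{-1}\bigl(\{v_n:n\in I\}\bigr),
\end{equation}
where $p$ is a polynomial with $1\le\deg p\le r$, $(v_n)$ is an Askey--Wilson sequence, and $I$ is a finite or infinite interval of $\Z$.

Conversely, let $S$ be obtained by deleting at most $c$ points from a set \eqref{pre} with $\deg p=k\ge1$. Then $S$ can be enumerated so that $\cH_{r',s'}$ contains an indecomposable operator, where $r'$ and $s'$ depend only on $k$ and $c$.
\end{thm}

The polynomial $p$ cannot always be taken linear. The set $\{\pm\sqrt n:n\ge1\}$ is of the form \eqref{pre}. It lies in no finitely generated field, and hence in no Askey--Wilson sequence.

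For a polynomial $\Phi$ of the form \eqref{Phi}, the \emph{$\Phi$-graph} joins two distinct numbers $t,t'$ when $\Phi(t,t')=0$. Its vertices have at most two neighbours. ``Almost all'' will mean all but finitely many. In order to treat long finite grids as well, we prove the main step over a general field.

\begin{pr}\label{P1}
Let $K$ be an algebraically closed field of characteristic zero, let $S\subset K$ be infinite, and let $U:S\times S\to K$ be a matrix with zero diagonal. Assume the following.

{\rm(a)} In the graph of $U$, every ball of radius $n$ has between $n+1$ and $2rn+1$ points.

{\rm(b)} For each $n\ge0$ there is $R_n\in K[x]$, of degree at most $n+s+1$, such that $\sum_bU(a,b)b^n=R_n(a)$ for all $a\in S$.

{\rm(c)} For each $m$, if almost all rows have exactly $m$ nonzero entries and every column has at most $m$, then almost all columns have exactly $m$.

Then there are $p\in K[x]$ with $1\le\deg p\le r$, a polynomial $\Phi$ of the form \eqref{Phi} over $K$, and an integer $J$ such that:

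{\rm(A)} If $a,b\in S$ are adjacent, then $p(a)$ and $p(b)$ are at distance at most $J$ in the $\Phi$-graph.

{\rm(B)} For all but at most $J$ points $a\in S$, every root $y$ of $(p(y)-p(a))\,\Phi(p(a),p(y))$ lies in $S$.
\end{pr}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K(x)$, and let $\cO$ be the integral closure of $K[x]$ in $\Omega$. Extend the valuation $-\deg$ from $K(x)$ to $\Omega$.

\emph{Step 1: the graph of $U$ is cut out by a curve.} Let $m$ be the largest integer such that infinitely many rows have exactly $m$ nonzero entries. If $m=0$, all $R_n$ vanish and $U=0$, contrary to (a). So $m\ge1$.

Put $\Delta=\det(R_{i+j})_{0\le i,j<m}$. By (b) and the Vandermonde determinant, $\Delta(a)\ne0$ if the row $a$ has exactly $m$ nonzero entries, and $\Delta(a)=0$ if it has fewer. Hence almost all rows have exactly $m$. Define $F=y^m+f_1y^{m-1}+\dots+f_m$, with $f_i\in K(x)$, by the equations
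\begin{equation}\label{rec}
R_{n+m}+f_1R_{n+m-1}+\dots+f_mR_n=0
\end{equation}
for $0\le n<m$. For almost all $a$ we then have
\begin{equation}\label{Fa}
F(a,y)=\prod_{b:\,U(a,b)\ne0}(y-b).
\end{equation}
It follows that \eqref{rec} holds for all $n$, and that $F$ has distinct roots $y_1,\dots,y_m\in\Omega$.

Thus $R_n=\sum_lc_ly_l^n$, where all $c_l\ne0$ because $\Delta\ne0$. Solving a Vandermonde system, we get
\[
y_l^n=\sum_{i=0}^{m-1}e_{li}R_{n+i},
\]
with $e_{li}\in\Omega$ independent of $n$. All powers of $y_l$ lie in one finitely generated $K[x]$-module, so $y_l\in\cO$. Also $n\deg y_l\le n+O(1)$, so $\deg y_l\le1$. Therefore $F$ is a polynomial in $x,y$ of total degree $m$.

Evaluating \eqref{rec} at any $a\in S$ gives $\sum_bU(a,b)F(a,b)b^n=0$ for all $n$. Hence $F(a,b)=0$ whenever $U(a,b)\ne0$. For $b\in S$ the polynomial $F(x,b)$ is nonzero, since otherwise $b$ would have infinitely many neighbours by \eqref{Fa}. So every column has at most $m$ nonzero entries, and by (c) almost all have exactly $m$. In particular, the coefficient of $x^m$ in $F$ is nonzero.

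Put $G(x,y)=F(x,y)F(y,x)$. This polynomial is symmetric, has degree $2m$, and contains the monomial $y^{2m}$. It vanishes at all adjacent pairs. For almost all $a\in S$, the roots of $G(a,y)$ are exactly the neighbours of $a$; we call these points \emph{regular}.

\emph{Step 2: the generic graph.} Join $u,u'\in\Omega$ when $G(u,u')=0$, and let $\Gamma$ be the component of $x$. Its vertices lie in $\cO$. For adjacent vertices we have $\deg u'\le\max(\deg u,0)$, and the same with $u,u'$ exchanged. So $\deg u=1$ for all $u\in\Gamma$.

In particular, $\Omega$ is an algebraic closure of $K(u)$, and some $K$-automorphism of $\Omega$ sends $x$ to $u$. The group $\cG$ of $K$-automorphisms of $\Omega$ that preserve $\Gamma$ is therefore transitive on $\Gamma$. It contains $\operatorname{Gal}(\Omega/K(x))$.

For $a\in S$, extend the evaluation at $a$ to a homomorphism $\ev_a:\cO\to K$. It maps the neighbours of $u\in\Gamma$ onto the roots of $G(\ev_a(u),y)$. Let $B_n$ be the ball of radius $n$ about $x$ in $\Gamma$, and fix $n$. For almost all $a$, the ball of radius $n$ about $a$ consists of regular points, so $\ev_a$ maps $B_n$ onto it. For almost all $a$ this map is also injective, because every nonzero element of $\cO$ divides a nonzero element of $K[x]$. By (a),
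\begin{equation}\label{growth}
n+1\le|B_n|\le2rn+1 .
\end{equation}

\emph{Step 3: the blocks.} We use Trofimov's theorem \cite{Tro} in the form given in \cite[Theorem 2.1]{TT}. \emph{A group $\cG$ acting transitively on a connected, locally finite graph $\Gamma$ of polynomial growth has a normal subgroup $H$ with finite orbits, such that $\cG/H$ is finitely generated, is virtually nilpotent, and acts on $\Gamma/H$ with finite stabilizers.}

By \eqref{growth}, $\cG/H$ is infinite and has linear growth. Such a group is virtually cyclic, so its quotient by some finite normal subgroup is $\Z$ or the infinite dihedral group. After enlarging $H$, we may assume that $\cG/H$ is one of these two groups. The stabilizers then have order $1$ or $2$. In each case the orbits of $H$ can be labelled $\Gamma_n$, $n\in\Z$, with $x\in\Gamma_0$, so that $\cG$ acts on the labels by maps $n\mapsto\pm n+n_0$.

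All $\Gamma_n$ have the same size $k$ and the same diameter $D$. The graph $\Gamma/H$ is infinite, connected and vertex-transitive, so its balls of radius $n$ have at least $2n+1$ vertices. Hence $k(2n+1)\le|B_{n+D}|$ for all $n$, and \eqref{growth} gives $k\le r$.

\emph{Step 4: the polynomial and the conic.} Put $u_n=\prod_{u\in\Gamma_n}u$, so that $\deg u_n=k$. The elements $u_0$ and $u_1+u_{-1}$ of $\cO$ are fixed by $\operatorname{Gal}(\Omega/K(x))$. They are therefore polynomials $p(x)$ and $q(x)$, with $\deg p=k$ and $\deg q\le k$. By transitivity,
\[
p(u)=u_n,\qquad q(u)=u_{n+1}+u_{n-1}\qquad\text{for all }u\in\Gamma_n .
\]
Choose $\xi\in K$ with $\deg(q-\xi p)<k$. The polynomial $q-\xi p$ takes the same value at the $k$ points of $\Gamma_0$, so it is a constant $\eta$. Thus $(u_n)$ satisfies \eqref{AW}. It follows that
\[
\zeta=u_n^2-\xi u_nu_{n+1}+u_{n+1}^2-\eta(u_n+u_{n+1})
\]
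does not depend on $n$, and is fixed by $\cG$. It is then a polynomial in $x$ that takes the same value at all points of $\Gamma$, so $\zeta\in K$. This defines $\Phi$.

Every neighbour of $a\in S$ is $\ev_a(u)$ for some neighbour $u$ of $x$. These $u$ lie in finitely many blocks $\Gamma_n$. Applying $\ev_a$ to $u_0,\dots,u_n$ gives (A). Next, the roots of $(p(y)-p(x))\Phi(p(x),p(y))$ in $\Omega$ are the points of $\Gamma_{-1}\cup\Gamma_0\cup\Gamma_1$. By Step 2, $\ev_a$ maps this finite set into $S$ for almost all $a$. This gives (B), after increasing $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that for every integer $\nu$ the first statement fails with $c=\nu$, for an operator $W_\nu$ on a grid $S_\nu$. The commutator $U_\nu=[W_\nu,X]$ has zero diagonal and the same graph as $W_\nu$. It satisfies (b), and it satisfies (a) for $n\le\nu$.

It also satisfies a uniform version of (c). Assume that all but $e$ rows have exactly $m$ nonzero entries, and that every column has at most $m$. The first $n$ columns contain all nonzero entries of the first $n-r$ rows, hence at least $m(n-r-e)$ of them. So at most $m(r+e)$ columns have fewer than $m$.

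For fixed $n,m,e$, all these are first-order statements about $(\C,S_\nu,U_\nu)$. By \L o\'s's theorem, a nonprincipal ultraproduct $(K,S,U)$ of these structures satisfies the hypotheses of Proposition \ref{P1}. For fixed $J$, the existence of $p$ and $\Phi$ with (A) and (B) is also a first-order statement. Hence it holds over $\C$, with one value of $J$, for arbitrarily large $\nu$.

For such a $\nu$, let $E$ be the set of points at distance at most $J$ from $p(S_\nu)$ in the $\Phi$-graph. It is connected, by (A) and indecomposability, so it is a path or a cycle. Listing its points in order gives $E=\{v_n:n\in I\}$ for an Askey--Wilson sequence $(v_n)$. By (B), at most $J$ points of $p(S_\nu)$ have a neighbour outside $p(S_\nu)$ or a preimage outside $S_\nu$. Therefore
\[
|p^{-1}(E)\setminus S_\nu|\le r(2J^2+J).
\]
For large $\nu$ this contradicts the choice of $S_\nu$.

For the converse, let $E=\{v_n:n\in I\}$ and let $\Phi$ be the conic of $(v_n)$. Define $(Mf)(x)=\sum f(y)$, where $y$ runs with multiplicity over the roots of $(p(y)-p(x))\Phi(p(x),p(y))$. This polynomial has degree $3k$ and contains the monomial $y^{3k}$. By Newton's identities, $M$ maps polynomials to polynomials without raising the degree.

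Put $J=c+1$. Then $(M^Jf)(x)$ is a combination, with positive coefficients, of the values $f(y)$ at all points $y$ such that $p(y)$ is within distance $J$ of $p(x)$. As $x$ runs over $S$, at most $s'=c+2Jk$ such points lie outside $S$. Let $\pi$ be the monic polynomial with exactly these points as simple roots. Then
\[
Wf=M^J(\pi f)
\]
defines an operator on $S$ that raises the degree by at most $s'$. It is indecomposable, because $p(S)$ omits at most $c$ points of the connected set $E$. Enumerate $S$ by increasing distance of $p(x)$ from a fixed point of $E$. Each distance occurs at most $2k$ times, so $W\in\cH_{r',s'}$ with $r'=2k(J+1)$.
\end{proof}

Let us remark that the equivalence in Theorem \ref{T3} also holds for $N=\infty$ in the direction that concerns the grid: a nondegenerate operator forces an Askey--Wilson grid. Step 1 above, with $K=\C$ and $U=[W,X]$, supplies the polynomial $F$ of degree $2r$. The rest of the proof of Theorem \ref{T3} is unchanged.

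\section{Conclusion}

The four characterizations of the Heun operator of Hahn type have been extended to every order and every amount of degree raising. They hold on all finite Askey--Wilson grids except the Bannai--Ito ones, where products of different classical operators are needed. The exact dimensions were found in all cases, as were the operators banded in both eigenbases of any complex Leonard pair with $N\ge3$.

The form of the grid was also seen to be a consequence of degree raising. A nondegenerate operator forces a sufficiently long grid to be of Askey--Wilson type, and an indecomposable one forces a polynomial preimage of such a grid, up to boundedly many points. The case $s=0$ applies to any difference operator of finite order with polynomial eigenfunctions of all degrees.

Two quantitative questions remain open. The bound \eqref{bound} has been shown to be optimal only for $r=1$, and the proof of Theorem \ref{T4} gives no explicit value of $c(r,s)$. It would also be of interest to find which of the grids \eqref{pre} with $\deg p\ge2$ support bispectral orthogonal polynomials.

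\end{document}
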